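\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rem}{Remark}

\newcommand{\SL}{{\rm SL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ss}{\mathcal{S}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Sharp bounds for sums of squares via periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be even. Rouse found the best constant in the estimate
$r_{2k}(n) = \rho_{2k}(n) + O(d(n) n^{\frac{k-1}{2}})$ for the number of
ways to write $n$ as a sum of $2k$ squares, when $k/2$ or $n$ is odd. His
proof combines explicit estimates with extensive machine computation. We
give a short proof that treats all weights at once and needs no computer:
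the Petersson inner products in question are finite sums of positive terms.
We also show that the parity hypothesis can be dropped.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Hardy devotes the ninth of his lectures on Ramanujan \cite{Hardy} to the
function
\[
  r_{s}(n) = \# \{ x \in \Z^{s} : x_{1}^{2} + \cdots + x_{s}^{2} = n \}.
\]
Jacobi had expressed $r_{4}(n)$ and $r_{8}(n)$ as divisor sums. For larger
$s$, the work of Hardy \cite{Hardy2} and Mordell \cite{Mordell} supplies a
main term, the singular series $\rho_{s}(n)$. Throughout this paper $s = 2k$
with $k$ even and positive, and $\epsilon = (-1)^{k/2}$. In this case
\[
  \rho_{2k}(n) = \frac{-2k}{(2^{k}-1) B_{k}}
  \left( \epsilon \sigma_{k-1}(n) - (1+\epsilon) \sigma_{k-1}(n/2)
  + 2^{k} \sigma_{k-1}(n/4) \right).
\]
Here $B_{k}$ is a Bernoulli number, $\sigma_{k-1}(n) = \sum_{d | n} d^{k-1}$,
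and arithmetic functions vanish at non-integers. By Deligne's theorem
\cite{Del}, the error $r_{2k}(n) - \rho_{2k}(n)$ is
$O(d(n) n^{\frac{k-1}{2}})$, where $d(n)$ counts the divisors of $n$. Our
purpose is to give a simple proof of the following sharp form of this
estimate.

\begin{thm}[Rouse \cite{Rouse}]
\label{main}
Let $k$ be even and let $n \geq 1$. If at least one of $k/2$ and $n$ is odd,
then
\[
  |r_{2k}(n) - \rho_{2k}(n)| \leq C_{k} \, d(n) n^{\frac{k-1}{2}},
  \quad \text{where} \quad
  C_{k} = 4k + \frac{2k (-1)^{k/2}}{(2^{k}-1) B_{k}}.
\]
\end{thm}

\begin{rem}
Since $C_{k} = r_{2k}(1) - \rho_{2k}(1)$, no smaller constant works. The case
in which $k/2$ and $n$ are both even is left open in \cite{Rouse}.
Theorem~\ref{extra} below shows that the same inequality holds there too.
\end{rem}

For $k = 2$ and $k = 4$ we have $C_{k} = 0$, and Jacobi's formulas say that
$r_{2k} = \rho_{2k}$. We assume from now on that $k \geq 6$. Put
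\[
  \theta(\tau) = \sum_{n \in \Z} q^{n^{2}}, \quad q = e^{\pi i \tau},
  \qquad E(\tau) = 1 + \sum_{n=1}^{\infty} \rho_{2k}(n) q^{n}.
\]
As a function of $z = \tau/2$, the difference $\theta^{2k} - E$ is a cusp form
of weight $k$ on $\Gamma_{0}(4)$. Hence
\begin{equation}
\label{decomp}
  \theta^{2k}(\tau) - E(\tau) =
  \sum_{f} \left( c_{f} f(\tau) + c_{f}' f(2\tau) + c_{f}'' f(4\tau) \right),
\end{equation}
where $f = q + \cdots$ runs over the newforms of level dividing $4$. Following
Rouse, we deduce Theorem~\ref{main} from the signs of the $c_{f}$.

\begin{thm}
\label{positivity}
If $4 | k$ and $f$ has level $4$, then $c_{f} = 0$. In all other cases
$c_{f} > 0$.
\end{thm}

The inequality $c_{f} \geq 0$ is Theorem 2 of \cite{Rouse}, and most of that
paper is spent on it. Rouse observes that $c_{f}$ has the sign of a Petersson
inner product $\langle \theta^{2k}, g \rangle$, and then estimates the
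integral cusp by cusp, dividing the main sum into four ranges. The resulting
bounds are evaluated numerically for $k < 14000$, and for $k \leq 194$ the
decomposition \eqref{decomp} is computed by machine. We know of no other
proof in the literature.

We keep the reduction to inner products, but replace the estimates and the
computations by the identity
\begin{equation}
\label{key}
  \langle \theta^{2k}, g \rangle = 2^{1-k}
  \sum_{\substack{0 \leq j \leq k-2 \\ j \equiv k/2 \ (\mathrm{mod}\ 2)}}
  \binom{k-2}{j} I_{j} \, \Lambda(g, k-1-j).
\end{equation}
Here
\[
  I_{j} = \int_{A} \theta^{2k}(\tau) (\tau/i)^{j} \, d\tau, \qquad
  \Lambda(g,s) = \int_{0}^{\infty} g(it) t^{s-1} \, dt,
\]
and $A$ is the upper unit semicircle, oriented from $-1$ to $1$. Every term
of \eqref{key} is positive. The parity condition excludes the central point
$s = k/2$, so each $\Lambda(g,s)$ that occurs is given by an absolutely
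convergent Euler product, directly or through the functional equation. A
change of variable turns $I_{j}$ into the integral of a positive definite
function.

\begin{rem}
Identity \eqref{key} is a version for the theta group of Haberland's formula
\cite{Hab}, and we prove it with Stokes' theorem as Kohnen and Zagier
\cite{KZ} do in level one. Versions for subgroups of finite index are due to
Cohen \cite{Cohen} and to Pa\c{s}ol and Popa \cite{PP}. The device that
removes the terms of one parity is that of \cite[Theorems 3.2 and 3.3]{PP}.
Integrals of theta powers over $A$ appear in the work of Radchenko and
Viazovska \cite{RV}, and rewriting periods as moments of elliptic integrals
is a familiar technique (see \cite{RWZ}). What we add is the positivity of the
$I_{j}$, and its use in \eqref{key} to determine the signs of the $c_{f}$.
\end{rem}

Section~\ref{prelim} states the standard facts that we use, and
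Section~\ref{lemmas} contains three lemmas. Theorems~\ref{positivity} and
\ref{main} are proved in Section~\ref{mainsec}. Section~\ref{finalsec}, which
is not needed for those proofs, removes the parity hypothesis.

\section{Background}
\label{prelim}

Write $\tau = x + iy$. For a rational matrix
$\gamma = \left[ \begin{smallmatrix} a & b \\ c & d \end{smallmatrix} \right]$
of positive determinant, put
$(h | \gamma)(\tau) = (\det \gamma)^{k/2} (c\tau+d)^{-k} h(\gamma \tau)$, and
let
\[
  S = \left[ \begin{matrix} 0 & -1 \\ 1 & 0 \end{matrix} \right], \quad
  T = \left[ \begin{matrix} 1 & 1 \\ 0 & 1 \end{matrix} \right], \quad
  V = \left[ \begin{matrix} 2 & 0 \\ 0 & 1 \end{matrix} \right].
\]
Thus $(h | V)(\tau) = 2^{k/2} h(2\tau)$. Matrices always act on $\tau$, while
the \emph{level} of a $q$-series has its usual meaning, in terms of
$z = \tau/2$. Passing from $z$ to $\tau$ turns $\Gamma_{0}(4)$ into
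$\Gamma(2)$ and the Fricke involution $W_{4}$ into $S$.

We normalize the Petersson inner product by
\[
  \langle h, g \rangle = \frac{3}{[\SL_{2}(\Z) : \Gamma]}
  \iint_{\Gamma \backslash \HH} h(\tau) \overline{g(\tau)} y^{k-2} \, dx \, dy,
\]
where $\Gamma \ni -1$ is any congruence subgroup fixing $h$ and $g$. The slash
operators are isometries. If $h$ and $g$ are forms on $\Gamma(2)$ with the
same eigenvalue under $S$, then $\langle h, g \rangle$ is the integral of
$h \overline{g} y^{k-2}$ over
\[
  \F = \{ \tau \in \HH : |x| \leq 1, \ |\tau| \geq 1 \},
\]
because $\F \cup S\F$ is a fundamental domain for $\Gamma(2)$.

We need the following results from the theory of newforms
(see \cite{AL} and Chapter 5 of \cite{DS}). Let $f = \sum a(n) q^{n}$ be a
newform of level $N = 2^{2-\ell}$, where $0 \leq \ell \leq 2$. The $a(n)$ are
real, $L(f,s) = \sum a(n) n^{-s}$ has an Euler product, and by \cite{Del}
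\[
  |a(n)| \leq D(n) := d(n) n^{\frac{k-1}{2}}.
\]
So the $n$th coefficient of $f | V^{j}$ is at most $2^{j/2} D(n)$ in absolute
value. The forms $f | V^{j}$ with $0 \leq j \leq \ell$ are, as $f$ varies, a
basis of the cusp forms on $\Gamma(2)$. Those coming from different newforms
are orthogonal to each other, and all are orthogonal to Eisenstein series. If
$w = \pm 1$ is the Fricke eigenvalue of $f$ at level $N$, then
\begin{equation}
\label{fricke}
  f | V^{j} | S = w \, f | V^{\ell - j}.
\end{equation}
If $N = 1$, then $w = 1$. If $N = 2$, then $a(2n) = -w 2^{k/2-1} a(n)$. If
$N = 4$, then $a(2n) = 0$ and $w = -1$.

Next we recall some classical identities (see \cite[Chapters 2 and 4]{BB}
and \cite[Section 2]{RV}). With
$\theta_{2} = \sum_{n \in \Z} q^{(n+1/2)^{2}}$, we have
$\theta^{2}(-1/\tau) = (\tau/i) \theta^{2}(\tau)$ and
\begin{equation}
\label{theta}
\begin{gathered}
  \theta^{2k} | S = \epsilon \theta^{2k}, \qquad
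  \theta^{2k} | T = \sum_{n \geq 0} (-1)^{n} r_{2k}(n) q^{n}, \\
  \theta^{2k} | TS = \epsilon \theta_{2}^{2k} = O(q^{k/2}).
\end{gathered}
\end{equation}
In particular $\theta^{2k}$ tends to $0$ as $\tau \to \pm 1$ in $\F$, and is
bounded on $\F$. The modular function $\lambda = \theta_{2}^{4}/\theta^{4}$
has real Fourier coefficients, has a pole at the cusps $\pm 1$, and satisfies
\begin{equation}
\label{lambda}
  \lambda(-1/\tau) = 1 - \lambda(\tau), \qquad
  \frac{d\lambda}{d\tau} = \pi i \lambda (1-\lambda) \theta^{4} \neq 0.
\end{equation}
On the imaginary axis $0 < \lambda < 1$, and Jacobi's inversion formula there
reads
\begin{equation}
\label{jacobi}
  \theta^{2} = \Phi(\lambda), \quad \text{where} \quad
  \Phi(m) = \frac{2}{\pi} \int_{0}^{\pi/2}
  \frac{d\phi}{\sqrt{1 - m \sin^{2} \phi}}.
\end{equation}
The function $\Phi$ is holomorphic for $\re m < 1$.

Finally, if $E_{k} = 1 - \frac{2k}{B_{k}} \sum \sigma_{k-1}(n) q^{n}$, then
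\[
  (2^{k}-1) E(\tau) =
  \epsilon E_{k}(\tau) - (1+\epsilon) E_{k}(2\tau) + 2^{k} E_{k}(4\tau).
\]
The constant terms of $E_{k}(\tau)$, $E_{k}(2\tau)$ and $2^{k} E_{k}(4\tau)$ at
the cusps $\infty, 0, 1$ are $(1,2^{k},1)$, $(1,1,1)$ and $(2^{k},1,1)$. Those
of $E$ are therefore $(1,\epsilon,0)$, and comparison with \eqref{theta}
confirms that $\theta^{2k} - E$ is a cusp form. Being the cuspidal part of
$\theta^{2k}$, it lies in the space
\[
  \Ss = \{ g \in S_{k}(\Gamma(2)) : g | S = \epsilon g \}.
\]

\section{Preliminary results}
\label{lemmas}

We begin with a basis of $\Ss$ whose members have positive noncentral
periods. Apart from the forms $f | V$, these are the test forms used in
\cite{Rouse}.

\begin{lem}
\label{basis}
The space $\Ss$ has an orthogonal basis $\B$ consisting of the forms
$f | Q(V)$, where $f$ is a newform of level $N$ dividing $4$ and $Q(X)$ is
given by the table
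\[
\begin{array}{c|c|c|c}
  & N = 1 & N = 2 & N = 4 \\ \hline
  \epsilon = -1 & 1 - X^{2} & 1 - wX & 1 \\
  \epsilon = +1 & 1 - \mu X + X^{2} \ \text{ and } \ X & 1 + wX & \text{none}
\end{array}
\]
with $\mu = 2 \re \langle f, f|V \rangle / \langle f, f \rangle$. If
$g \in \B$, then $\Lambda(g,s) > 0$ for every integer $s \neq k/2$.
\end{lem}

\begin{proof}
By \eqref{fricke}, these forms are a basis of $\Ss$. Orthogonality has to be
checked only for the two forms coming from the same $f$. As $V$ is an
isometry,
\[
  \langle f + f|V^{2}, f|V \rangle
  = \langle f, f|V \rangle + \langle f|V, f \rangle
  = \mu \langle f|V, f|V \rangle,
\]
which is what we need. The Cauchy--Schwarz inequality gives $|\mu| \leq 2$, so
every $Q$ in the table is positive for $0 < X < 1$.

For real $s > \frac{k+1}{2}$ the Euler product of $L(f,s)$ converges
absolutely. So in this range $L(f,s)$ is real and nonzero, and it is positive
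because it tends to $1$ as $s \to \infty$. Hence, for $g = f | Q(V)$ and such
$s$,
\[
  \Lambda(g,s) = \pi^{-s} \Gamma(s) \, Q(2^{k/2-s}) \, L(f,s) > 0.
\]
The relation $g | S = \epsilon g$ gives $g(i/t) = t^{k} g(it)$. Thus
$\Lambda(g,s) = \Lambda(g,k-s)$, which covers the integers $s < k/2$.
\end{proof}

The second lemma expresses the inner product in terms of periods.

\begin{lem}
\label{haberland}
Identity \eqref{key} holds for every $g \in \Ss$ with real Fourier
coefficients.
\end{lem}

\begin{proof}
Let $G(a,X) = \int_{a}^{i\infty} g(u) (u-X)^{k-2} \, du$. The substitutions
$u \mapsto u+2$ and $u \mapsto -1/u$ give
\begin{align*}
  G(a+2,X+2) &= G(a,X), \\
  G(-1/a,-1/X) &= \epsilon X^{2-k} \left( G(a,X) - G(0,X) \right).
\end{align*}
Consequently the differential forms
\[
  \omega_{+} = \theta^{2k}(\tau) G(-\overline{\tau},-\tau) \, d\tau, \qquad
  \omega_{-} = \theta^{2k}(\tau) G(\tau,\tau) \, d\tau
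\]
are invariant under $\tau \mapsto \tau+2$ and satisfy
\[
  \omega_{\pm} - S^{*} \omega_{\pm}
  = \theta^{2k}(\tau) G(0,\mp\tau) \, d\tau.
\]
Integrate this over $A$, which $S$ maps to itself with the orientation
reversed. Since
$G(0,\mp\tau) = i^{k-1} \int_{0}^{\infty} g(it) (t \pm \tau/i)^{k-2} \, dt$,
the binomial theorem yields
\begin{equation}
\label{arc}
  2 \int_{A} \omega_{\pm} = i^{k-1} \sum_{j=0}^{k-2}
  (\pm 1)^{j} \binom{k-2}{j} I_{j} \, \Lambda(g,k-1-j).
\end{equation}

Now apply Stokes' theorem to the part of $\F$ where
$\delta \leq y \leq 1/\delta$. The two vertical sides cancel. Both
$|G(-\overline{\tau},-\tau)|$ and $|G(\tau,\tau)|$ are at most
\[
  \int_{y}^{\infty} \max_{\xi \in \R} |g(\xi+it)| \, (2t)^{k-2} \, dt.
\]
This is bounded in $y$ and tends to $0$ as $y \to \infty$, since the cusp form
$g$ is $O(t^{-k/2})$ for small $t$ and decays exponentially for large $t$. As
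$\theta^{2k}$ is bounded on $\F$, the top side and the two shrinking bottom
segments contribute $o(1)$ when $\delta \to 0$. Therefore
$\int_{A} \omega_{\pm} = \iint_{\F} d\omega_{\pm}$.

The form $\omega_{-}$ is holomorphic, so $d\omega_{-} = 0$. Using
$g(-\overline{\tau}) = \overline{g(\tau)}$, we find
\[
  d\omega_{+} = \theta^{2k} \, \overline{g} \, (\tau - \overline{\tau})^{k-2}
  \, d\overline{\tau} \wedge d\tau
  = (2i)^{k-1} \theta^{2k} \, \overline{g} \, y^{k-2} \, dx \wedge dy.
\]
So the sum in \eqref{arc} equals $2^{k} \langle \theta^{2k}, g \rangle$ for
the upper sign and $0$ for the lower sign. With the upper sign, the even $j$
and the odd $j$ therefore each contribute
$2^{k-1} \langle \theta^{2k}, g \rangle$. This proves \eqref{key}.
\end{proof}

It remains to determine the signs of the periods of $\theta^{2k}$.

\begin{lem}
\label{moments}
We have $I_{j} > 0$ for $0 \leq j \leq k-2$.
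\end{lem}

\begin{proof}
On $A$ we have $-1/\tau = -\overline{\tau}$, so
$1 - \lambda = \overline{\lambda}$ by \eqref{lambda}. Thus
$\lambda = \frac{1}{2} + it$ with $t$ real. The derivative of $\lambda$ does
not vanish, and at $\tau = i$ it is a positive multiple of $i$. Since
$\lambda \to \infty$ at both ends of $A$, it follows that $t$ increases from
$-\infty$ to $\infty$ along $A$.

Continue \eqref{jacobi} analytically along $A$ from $\tau = i$, and then
replace $\tau$ by $-1/\tau$. This shows that on $A$
\[
  \theta^{2} = \Phi(\tfrac{1}{2} + it), \qquad
  (\tau/i) \theta^{2} = \Phi(\tfrac{1}{2} - it).
\]
By \eqref{lambda} we also have
$\theta^{4} \, d\tau = dt / \pi(\frac{1}{4} + t^{2})$, and so
\[
  I_{j} = \int_{-\infty}^{\infty}
  \Phi(\tfrac{1}{2} + it)^{k-2-j} \, \Phi(\tfrac{1}{2} - it)^{j}
  \, \frac{dt}{\pi (\frac{1}{4} + t^{2})}.
\]
The Gaussian integral gives
\[
  \Phi(\tfrac{1}{2} \pm it) = \frac{2}{\pi^{3/2}}
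  \int_{0}^{\pi/2} \int_{-\infty}^{\infty} e^{\pm i t u^{2} \sin^{2} \phi}
  \, e^{-u^{2} (1 - \frac{1}{2} \sin^{2} \phi)} \, du \, d\phi,
\]
which exhibits each of these two functions of $t$ as the Fourier transform of
a finite, nonzero, positive measure on $\R$. Taking convolutions, the product
of powers of $\Phi$ in $I_{j}$ is $\int e^{it\xi} \, d\nu(\xi)$ for another
such measure $\nu$. By Fubini's theorem,
\[
  I_{j} = \int_{\R} \int_{\R}
  \frac{e^{it\xi} \, dt}{\pi (\frac{1}{4} + t^{2})} \, d\nu(\xi)
  = 2 \int_{\R} e^{-|\xi|/2} \, d\nu(\xi) > 0. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{main} and Theorem~\ref{positivity}}
\label{mainsec}

\begin{proof}[Proof of Theorem~\ref{positivity}]
Lemmas~\ref{basis}, \ref{haberland} and \ref{moments} show that
$\langle \theta^{2k}, g \rangle > 0$ for all $g \in \B$. Since $E$ is
orthogonal to cusp forms, every coefficient in the expansion
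\begin{equation}
\label{expansion}
  \theta^{2k} - E = \sum_{g \in \B}
  \frac{\langle \theta^{2k}, g \rangle}{\langle g, g \rangle} \, g
\end{equation}
is positive. If $\epsilon = 1$ and $f$ has level $4$, then no member of $\B$
comes from $f$, and $c_{f} = 0$. Otherwise there is exactly one member
$\tilde{f} = f | Q(V)$ of $\B$ with $Q(0) \neq 0$. It has $Q(0) = 1$, so its
coefficient in \eqref{expansion} is $c_{f}$.
\end{proof}

The deduction of Theorem~\ref{main} follows \cite{Rouse}, except that a
symmetrization replaces the trace computations.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R(n) = r_{2k}(n) - \rho_{2k}(n)$. Comparing coefficients of $q$ in
\eqref{decomp} gives $\sum_{f} c_{f} = R(1) = C_{k}$. If $n$ is odd, only the
terms $c_{f} f(\tau)$ contribute to $R(n)$, and Theorem~\ref{positivity} gives
\[
  |R(n)| \leq \sum_{f} c_{f} D(n) = C_{k} D(n).
\]

Now let $n$ be even and $\epsilon = -1$, so that
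$\theta^{2k} - E = \sum_{f} c_{f} \tilde{f}$. The $n$th coefficient of
$\tilde{f}$ vanishes if $f$ has level $4$. Otherwise $\tilde{f}$ is
$f - f|V^{2}$ or $f - w f|V$, and the coefficient is at most $3 D(n)$ in
absolute value. Hence
\[
  |R(n)| \leq 3 (C_{k} - c) D(n), \quad \text{where} \quad
  c = \sum_{f \text{ of level } 4} c_{f}.
\]

To find $c$, recall that $\SL_{2}(\Z)/\Gamma(2)$ is the symmetric group on
three letters, with transpositions $S$, $T$ and
$T' = \left[ \begin{smallmatrix} 1 & 0 \\ 1 & 1 \end{smallmatrix} \right]$.
The operator $h \mapsto \frac{1}{6} \sum_{\gamma} \sgn(\gamma) \, h | \gamma$,
summed over this group, kills every form fixed by a transposition. Forms of
level $1$ or $2$ are fixed by $T'$, and series in $q^{2}$ are fixed by $T$.
A newform of level $4$ satisfies $f | S = f | T = -f$, so the operator fixes
it. Applying the operator to \eqref{decomp}, we obtain
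\[
  \tfrac{1}{3} \left( \theta^{2k} - \theta^{2k} | T + \theta^{2k} | TS \right)
  = \sum_{f \text{ of level } 4} c_{f} f.
\]
By \eqref{theta}, the coefficient of $q$ gives $c = 8k/3$. Since $B_{k} > 0$
when $k/2$ is odd, we have $C_{k} < 4k$. Therefore
$3(C_{k} - c) = 3 C_{k} - 8k < C_{k}$, as required.
\end{proof}

\section{Final remarks}
\label{finalsec}

Expansion \eqref{expansion} says more than Theorem~\ref{positivity}: when
$4 | k$, the basis elements $f | V$ also have positive coefficients. This
settles the first question raised in Section 5 of \cite{Rouse}.

\begin{thm}
\label{extra}
The inequality of Theorem~\ref{main} holds for all even $k \geq 2$ and all
$n \geq 1$.
\end{thm}

\begin{proof}
We may assume that $\epsilon = 1$, $k \geq 8$, and $n = 2^{r} m$ with
$r \geq 1$ and $m$ odd. By \eqref{expansion},
\begin{equation}
\label{plus}
  \theta^{2k} - E = \sum_{f \text{ of level } 1, 2} c_{f} \tilde{f}
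  + \sum_{f \text{ of level } 1} b_{f} \, f | V,
  \qquad b_{f}, c_{f} > 0.
\end{equation}
We show that each of the two sums contributes at most
$\frac{1}{2} C_{k} D(n)$ to $|R(n)|$. Let
$Ph = \frac{1}{6} \sum_{\gamma} h | \gamma$ be the average over
$\SL_{2}(\Z)/\Gamma(2)$. On cusp forms, $P$ is the orthogonal projection onto
the span of the $f | V$ with $f$ of level $1$.

For the first sum it suffices to bound the $n$th coefficient of each
$\tilde{f}$ by $\frac{1}{2} D(n)$. If $f$ has level $2$, this coefficient is
$a(n) + w 2^{k/2} a(n/2) = -a(n)$, and
$|a(n)| \leq 2^{r(k/2-1)} D(m) \leq \frac{1}{2} D(n)$. If $f$ has level $1$,
the Hecke relation $a(2) a(n/2) = a(n) + 2^{k-1} a(n/4)$, valid for all even
$n$, gives
\[
  Pf = \tfrac{1}{3} \left( f(\tau) + f(\tau+1) + 2^{k} f(4\tau) \right)
  = \tfrac{2}{3} a(2) f(2\tau).
\]
Since $\langle f, f|V \rangle = \langle Pf, f|V \rangle$, we get
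$\mu = \frac{4}{3} 2^{-k/2} a(2)$. The $n$th coefficient of $\tilde{f}$ is
then
\[
  a(n) - \tfrac{4}{3} a(2) a(n/2) + 2^{k} a(n/4)
  = -\tfrac{1}{3} \left( a(n) - 2^{k} a(n/4) \right).
\]
By Deligne's bound, $a(2) = 2^{\frac{k-1}{2}} (\alpha + \alpha^{-1})$ with
$|\alpha| = 1$. The Hecke relation gives
$a(2^{r}) = 2^{r(k-1)/2} \sum_{j=0}^{r} \alpha^{r-2j}$, and so
\[
  a(n) - 2^{k} a(n/4) = 2^{r(k-1)/2} a(m)
  \Big( \alpha^{r} + \alpha^{-r} - \sum_{j=1}^{r-1} \alpha^{r-2j} \Big).
\]
The bracket has $r+1$ terms of modulus $1$. Thus the coefficient is at most
$\frac{1}{3} D(n)$ in absolute value.

The second sum is empty for $k = 8$, so let $k \geq 12$. Applying $P$ to
\eqref{plus} gives $\sum b_{f} \, f|V = P\theta^{2k} - PE$. By \eqref{theta},
\[
  P \theta^{2k} = \tfrac{2}{3} \left( 1 + 4k(2k-1) q^{2} + \cdots \right).
\]
The form $PE$ is invariant under $\SL_{2}(\Z)$, is orthogonal to cusp forms,
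and has the same constant term. So it equals $\frac{2}{3} E_{k}(2\tau)$, whose
coefficient of $q^{2}$ is positive because $B_{k} < 0$. It follows that
$2^{k/2} \sum b_{f} \leq \frac{8}{3} k (2k-1)$. For $k \geq 12$ we have
$(2k-1) 2^{(1-k)/2} \leq 23 \cdot 2^{-11/2} < \frac{9}{16}$, and
$C_{k} \geq 3k$ because $|B_{k}| \geq \frac{1}{42}$. The second sum therefore
contributes at most
\[
  \sqrt{2} \sum_{f} b_{f} D(n) \leq \tfrac{3}{2} k D(n)
  \leq \tfrac{1}{2} C_{k} D(n). \qedhere
\]
\end{proof}

Rouse also asks about odd $k$. The newforms then have a nontrivial character,
and their coefficients need not be real. The Euler product no longer
determines the signs of the periods, and we leave that question open.

\end{document}
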